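# LARGE N RENORMALIZATION GROUP FOR UNSOLVED MULTI-MATRIX MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive exact large $N$ renormalization group (RG) equations for an open set of models with any number of matrices. These are arbitrary small single-trace perturbations of sums of polynomial one- and two-matrix models. The reparametrization identities reduce all moments, at every genus, to finitely many. The perturbation then acts as a canonical transformation, which conjugates the RG flow and preserves the exponents and the double scaling limit. We prove in this way that the Ising point is stable, and that any finite spin system at high temperature has the asymptotics of pure gravity in every genus.

## 1. Introduction

The exponents of two-dimensional quantum gravity are known from a short list of solvable matrix models¹. Universality asserts that solvability is inessential, and an RG should explain why. Brézin and Zinn-Justin² proposed to obtain one by integrating out a row and a column. Higuchi, Itoi, Nishigaki and Sakai³ made this exact for one-matrix models and for the symmetric cubic two-matrix model. Using reparametrization identities they reached
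$$\Big[N\frac{\partial}{\partial N}+2\Big]F=G\Big(g,\frac{\partial F}{\partial g}\Big)+O(1/N).\tag{1}$$
They recovered the known exponents by assuming $G$ regular at the fixed point, and double scaling under a further assumption. All of these models had been solved before.

The method was later extended to branching interactions⁴, and truncated functional versions were developed⁵. Critical data of unsolved models have been estimated by bootstrap and simulation⁶, and the loop equations have been closed algebraically for further special potentials⁷. For general potentials, rigorous results cover weak coupling and non-critical backgrounds⁸˒⁹. Stability of the planar singularity has been studied for equations with one catalytic variable¹⁰. To our knowledge, no critical point has been shown to survive a general multi-matrix interaction.

We prove (1), with a regular $G$, for every small single-trace perturbation of any sum of one- and two-matrix models. We then show that the perturbation leaves the double scaling limit unchanged, genus by genus. The perturbation may contain infinitely many words and needs no symmetry.

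The elimination of induced interactions is the idea of ref. 3. Contraction estimates for loop equations go back to ref. 8, and the use of relative unitary rotations to ref. 9. A shift of couplings by expectation values is familiar from double-trace models¹¹. The new step is to leave finitely many moments undetermined, so that the contraction stays uniform through the critical point, and then to transport them by a Hamiltonian flow.

## 2. Reparametrization identities for a general potential

We consider
$$Z_N=\int dX\,e^{-N\,{\rm tr}(U_g+W)},\qquad U_g=\sum_{c=1}^L\big[V_c(A_c)+\tilde V_c(B_c)-A_cB_c\big],\qquad W=\sum_wW_w\,w ,$$
where $w$ runs over nonempty words in all $2L$ matrices. We call $U_g$ the *core* and its summands *blocks*, and often omit $c$.

For each block fix integers $d,\tilde d\ge1$ and put $D=d\tilde d$. The core is *proper* if $V'$, $\tilde V'$ and $P(x)=\tilde V'(V'(x))-x$ have degrees exactly $d$, $\tilde d$ and $D$. A one-matrix potential $V_1$ is the block $V=V_1+x^2/2$, $\tilde V=y^2/2$, in which $B-A$ decouples.

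The *basic couplings* $t$ are the coefficients of $A_c^k$ for $1\le k<D_c$. Those with $k>d+1$ vanish for a proper core, and are allowed to be small. We write $g=(t,\lambda)$, where $\lambda$ denotes any other core parameters that we wish to vary.

Up to a constant, $F=-N^{-2}\log Z_N=\sum_hN^{-2h}F_h$ is the Feynman expansion about a nondegenerate quadratic form. Each $F_h$ is then continued analytically. We put
$$\tau(w)=\Big\langle\frac1N{\rm tr}\,w\Big\rangle=\frac{\partial F}{\partial W_w}=\sum_hN^{-2h}\tau_h(w),\qquad \kappa(u,v)=\langle{\rm tr}\,u\;{\rm tr}\,v\rangle_{\rm conn}=-\frac{\partial\tau(u)}{\partial W_v},$$
with $\tau(1)=1$.

Let $\eta=\min_c1/\tilde d_c$, and assign degrees $\deg A_c=1$, $\deg B_c=d_c+\eta$. With $|w|$ the length of $w$, define
$$\|W\|_R=\sum_w|W_w|\,|w|\,R^{\deg w},\qquad \omega_R(w)=\frac{R^{\deg w}}{(1+|w|)^2},\qquad |\tau|_R=\sup_{w\ne1}\frac{|\tau(w)|}{\omega_R(w)} .$$
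The last norm defines a Banach space $\mathcal B_R$ of functions on nonempty words.

There are at most $C_h13^e$ rooted maps of genus $h$ with $e$ edges¹². Hence, for some $R_0$ depending on the quadratic form, every $F_h$ converges when the remaining part $U'$ of the potential obeys $\sum|U'_w||w|R_0^{|w|}<1$. Indeed, each edge then costs at most a constant times $R_0^{-2}$. We speak of *weak coupling* when this sum is below $1/2$. There Cauchy's estimate gives $|\tau_h(w)|\le C_h|w|R_0^{|w|}$, so $|\tau_h|_R\to0$ as $R\to\infty$.

For a letter $X$ put $\partial_Xw=\sum_{w=uXv}u\otimes v$ and $\nabla_Xw=\sum_{w=uXv}vu$. The reparametrization $\delta X=Q$ gives
$$\tau(Q\nabla_XU_g)=I_X(Q)\equiv\mathcal J(\partial_XQ)-\tau(Q\nabla_XW),\qquad \mathcal J=\tau\otimes\tau+N^{-2}\kappa .\tag{2}$$
To every word that is not a basic power $A_c^k$ we assign one consequence of (2).

**(a) Words involving several blocks.** Rotate $w$ cyclically so that it begins in a block $c$ and ends outside it. Take $\delta X=[w,X]$ for both $X=A_c$ and $X=B_c$. This is an infinitesimal conjugation of the block, so the left sides of (2) sum to zero. The Jacobian terms sum to
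$$\mathcal J\Big(\sum_{w=uXv}(u\otimes Xv-uX\otimes v)\Big),\qquad X\in\{A_c,B_c\}.$$
Exactly one term has an empty factor, namely $\mathcal J(1\otimes w)=\tau(w)$. We solve for it.

**(b) Words in one block containing $B$.** Since $\nabla_AU_g=V'(A)-B$,
$$\tau(uBv)=\tau(vuV'(A))-I_A(vu).$$

**(c) The words $A^{n+D}$, $n\ge0$.** By telescoping,
$$\tilde V'(V'(A))-\tilde V'(B)=\sum_jQ_j\,(V'(A)-B)\,Q_j',\qquad \deg Q_jQ'_j\le(\tilde d-1)(d+\eta)\le D-\eta .$$
Hence $\tau(A^nP(A))=I_B(A^n)+\sum_jI_A(Q'_jA^nQ_j)$. We solve for $\tau(A^{n+D})$.

On the basic words we prescribe the values $\tau(A_c^k)=p_{c,k}$. Together these equations read
$$\tau=\mathcal R(\tau;g,p,W)+N^{-2}\mathcal L(\kappa),\tag{3}$$
with $\mathcal R$ quadratic in $\tau$ and $\mathcal L$ linear. The physical moments satisfy (3) with $p=\partial_tF$.

Let $(g,p)$ range near a compact set $\mathcal K$ on which the core is proper. The equations have the following properties.

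- In (b) and (c), each term has degree at most $\deg w-\eta$, apart from the degree carried by $W$.
- In (a) the degree is preserved, but both factors of each product are nonempty.
- No term is shorter than $w$ by more than a fixed amount, and each way of splitting the length occurs a bounded number of times.

Using $\sum_{i+j=n}(1+i)^{-2}(1+j)^{-2}\le C(1+n)^{-2}$, we obtain for $|\tau|_R\le\rho\le1$
$$|\mathcal R(\tau)|_R\le C(\rho^2+R^{-\eta}+\|W\|_R),\qquad \|\mathcal R'(\tau)\|\le C(\rho+R^{-\eta}+\|W\|_R).\tag{4}$$
Here $C\ge1$ depends on $\mathcal K$ but not on $R\ge1$. The same sum shows that $\mathcal L$ maps forms bounded by $\omega_R(u)\omega_R(v)$ boundedly into $\mathcal B_R$.

Take $\rho=1/8C$, then $R$ large and $\|W\|_{2R}$ small, so that $C(R^{-\eta}+\|W\|_{2R})\le\rho/4$. Small basic couplings with $k>d+1$ are absorbed into $W$. Then $\mathcal R$ is a contraction of the ball of radius $\rho$ in $\mathcal B_{R'}$, for each $R'\in[R,2R]$. Its fixed point $\hat\tau(g,p,W)$ is holomorphic for $(g,p)$ in a neighbourhood of $\mathcal K$, *whether or not $\mathcal K$ contains critical points*. At weak coupling $\tau_0$ lies in the ball if $R$ is large, so uniqueness gives $\tau_0=\hat\tau(g,\partial_tF_0,W)$.

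For higher genus, call a derivative $\partial_t^kF_i$ with $k\ge1$ and $(i,k)\ne(0,1)$ a *factor* of *order* $i+k-1$. Fix $R=R^{(0)}<R^{(1)}<\dots<2R$. We claim that $\tau_h$ is a finite sum of products of factors of total order at most $h$. The coefficients are $\mathcal B_{R^{(h)}}$-valued, and holomorphic in $(g,p,W)$ for $\|W\|_{R^{(h)}}$ small, with $p=\partial_tF_0$.

To see this by induction, write the $N^{-2h}$ part of (3):
$$(1-\mathcal R'(\hat\tau))\,\tau_h=\partial_p\mathcal R\cdot\partial_tF_h+\tfrac12\sum_{0<i<h}\mathcal R''(\tau_i,\tau_{h-i})+\mathcal L(\kappa_{h-1}).$$
The operator on the left is invertible by (4). In $\kappa_{h-1}(u,v)=-\partial\tau_{h-1}(u)/\partial W_v$ the derivative acts in three ways.

- It acts on the explicit $W$. This costs $|v|(R^{(h-1)})^{\deg v}\le C\omega_{R^{(h)}}(v)$.
- It turns $p$ into $\partial_t\tau_0(v)$.
- It turns a factor $\partial_t^kF_i$ into $\partial_t^k\tau_i(v)$.

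Each total $t$-derivative raises the order by at most one, so $\kappa_{h-1}$ has order at most $h$. It involves only $F_i$ with $i<h$. This closes the induction, and we have shown the following.

**Result 1.** *For $\|W\|_{2R}$ below a threshold independent of $h$, we have $\tau_0=\hat\tau(g,\partial_tF_0,W)$ and*
$$\tau_h=\partial_p\hat\tau\cdot\partial_tF_h+\sum({\rm holomorphic})\prod_j\partial_t^{k_j}F_{h_j},\qquad h_j<h,\quad\sum_j(h_j+k_j-1)\le h .\tag{5}$$
*These relations hold at weak coupling, and their coefficients are holomorphic on a neighbourhood of all of $\mathcal K$.*

## 3. Nonlinear RG equation

Replace $W$ by $\epsilon W$ with $0\le\epsilon\le1$, and denote the free energies by $F_h^\epsilon$. From now on $W$ may depend holomorphically on $\lambda$. Since $\partial_\epsilon F^\epsilon=\tau(W)$, Result 1 gives closed equations in finitely many variables:
$$\partial_\epsilon F_0^\epsilon=H(\epsilon,g,\partial_tF^\epsilon_0),\qquad H(\epsilon,g,p)=\hat\tau(g,p,\epsilon W)(W),\tag{6}$$
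$$(\partial_\epsilon-H_p\cdot\partial_t)F_h^\epsilon=\sum({\rm holomorphic})\prod_j\partial_t^{k_j}F^\epsilon_{h_j}.\tag{7}$$
The products in (7) are restricted as in (5).

Eq. (6) is a Hamilton–Jacobi equation with $H=O(\|W\|_{2R})$. Its characteristic flow $\Phi_\epsilon$ is given by $\dot t=-H_p$, $\dot p=H_t$, $\dot\lambda=0$. It exists around the closure of a smaller neighbourhood $\mathcal U$ of $\mathcal K$, where $\Phi_\epsilon-{\rm id}$ and its derivatives are $O(\|W\|_{2R})$. With $S_\epsilon=\int_0^\epsilon(H-p\cdot H_p)\,d\epsilon'$ along the flow,
$$\Phi_\epsilon^*(p\cdot dt)=p\cdot dt+dS_\epsilon\qquad(\lambda\ {\rm fixed}).\tag{8}$$

Call a connected, possibly many-sheeted domain $\mathcal D$ of couplings *admissible* if:

- it contains a weak-coupling point;
- $F^0_0$ is holomorphic on it, with $(g,\partial_tF^0_0)\in\mathcal U$;
- $|\partial_g\partial_tF_0^0|\le M$ on it.

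"Small $W$" will mean that $\|W\|_{2R}$ is below a threshold depending on $\mathcal K$, $M$ and the weak-coupling point.

Let $\pi(g,p)=g$ and $\psi_\epsilon(g)=\pi\Phi_\epsilon(g,\partial_tF^0_0(g))$. For small $W$ the Jacobian matrix of $\psi_\epsilon$ is within $1/2$ of the identity on all of $\mathcal D$. At weak coupling the method of characteristics gives
$$F_0^\epsilon(\psi_\epsilon(g))=F_0^0(g)+S_\epsilon(g,\partial_tF^0_0(g)).\tag{9}$$
The right side is holomorphic on $\mathcal D$ and $\psi_\epsilon$ is locally invertible. So (9) is the analytic continuation of $F_0^\epsilon$. By (8), $\Phi_\epsilon$ maps the graph of $\partial_tF^0_0$ to that of $\partial_tF_0^\epsilon$, and $\partial_t^2F_0^\epsilon$ is bounded.

The left side of (7) is the derivative of $F^\epsilon_h(\psi_\epsilon(g))$ with respect to $\epsilon$. By induction, every $F_h^\epsilon$ therefore continues along with (9), provided those of the core continue to $\mathcal D$.

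We next construct $G$ for the core. It is a sum over blocks. For a Gaussian block ($D=1$) we take $G=2F_0$, so let $D>1$.

We recall the planar solution¹³˒¹⁴. The functions $y=V'(x)-\tau_0((x-A)^{-1})$ and $x=\tilde V'(y)-\tau_0((y-B)^{-1})$ are the branches near $z=\infty$ and $z=0$ of one rational curve. This curve is given by Laurent polynomials
$$x(z)=\sqrt r\,z+\dots+O(z^{-\tilde d}),\qquad y(z)=\sqrt r/z+\dots+O(z^d),$$
and it satisfies
$$E(x,y)=(V'(x)-y)(\tilde V'(y)-x)+1-\tau_0\Big(\frac{V'(x)-V'(A)}{x-A}\,\frac{\tilde V'(y)-\tilde V'(B)}{y-B}\Big)=0 .$$
The second derivatives $\partial_g\partial_tF_0$ are polynomials in the coefficients of $x(z)$ and $y(z)$.

By a *critical point* we mean a proper $g_*$ at which these coefficients are singular but have finite limits, with $r\neq0$. Every such point thus lies on the boundary of an admissible domain. To obtain one, let $\mathcal K$ contain the values of $(g,\partial_tF_0^0)$ along a path of proper cores from weak coupling to $g_*$.

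Continue $\phi=V(x)-\tau_0(\log(x-A))$ and $\tilde\phi=\tilde V(y)-\tau_0(\log(y-B))$ along the curve. Then $\ell=\phi+\tilde\phi-xy$ is independent of $z$. It is the chemical potential of ref. 14, and
$$2F_0=\tau_0(U_g)+\ell+{\rm const}.\tag{10}$$

To check (10), vary $V$ by $f$. The Laurent polynomial $\delta\phi|_x$ equals $f(x)+O(1/z)$ at infinity and $\delta\ell+O(z)$ at zero. Hence $\delta\ell=[z^0]f(x(z))$. The same reasoning for $U_g\to U_g/T$ gives $\partial_T(T\tau_0(f))=[z^0]f(x(z))$. At $T=1$ the left side is $\tau_0(f)+\kappa_0(f,U_g)=\delta(2F_0-\tau_0(U_g))$. Variations of $\tilde V$ are treated alike.

At $g_*$ the map $z\mapsto(x,y)$ is generically one-to-one. Indeed, $x$ has a simple pole at $z=\infty$, and the two branches at infinity, $y\sim x^d$ and $y\sim x^{1/\tilde d}$, are different. The image therefore has degree $\tilde d+1$ in $y$, as does $E$. So $E$ has no repeated factor, and $\partial_yE$ vanishes for only finitely many $z$.

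Choose a path avoiding these points, from a point near $z=\infty$ to a point near $z=0$. Let its ends be $(x_1,y_1)$ and $(x_2,y_2)$, with $|x_1|>2R$ and $|y_2|>2R^{\deg B}$. Then
$$\ell=\phi(x_1)+\tilde\phi(y_2)+\int_{x_1}^{x_2}y\,dx-x_2y_2 .$$
Now hold the $x$-path fixed, and replace $\tau_0$ by $\hat\tau(g,p,0)$ in (10), in $\phi$, $\tilde\phi$ and in $E$. The series for $\phi$ and $\tilde\phi$ converge, and $y$ remains a simple root of $E$. The right side of (10) thus becomes a function $G^0(g,p)$, holomorphic around the critical point, with $2F_0^0=G^0(g,\partial_tF_0^0)$.

For the full model we define
$$G=(G^0+2S_1)\circ\Phi_1^{-1}.\tag{11}$$
Eq. (9) then gives $2F^1_0=G(g,\partial_tF_0^1)$.

The RG flow of (1) is its characteristic flow,
$$\dot t=G_p,\qquad\dot p=2p-G_t .\tag{12}$$
Its zeros, $G_p=0$ and $G_t=2p$, are the fixed point conditions that follow from the algorithm of ref. 3. The contraction of the vector field (12) with $dp\wedge dt$ is $2p\cdot dt-dG$. By (8) and (11), $\Phi_1$ pulls this form back to $2p\cdot dt-dG^0$. We arrive at the following.

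**Result 2.** *For any critical point of any proper core and any small $W$, the exact RG equation*
$$\Big[N\frac{\partial}{\partial N}+2\Big]F=G(g,\partial_tF)+O(N^{-2})$$
*holds with the function (11), which is holomorphic around the displaced critical point. The map $\Phi_1$ conjugates the nonlinear RG flow of the core to that of the full model. In particular, fixed points correspond and their eigenvalues are equal.*

The iteration for $\hat\tau$ converges geometrically, so $G$ and the fixed points can be computed as convergent series in $W$.

As an example, take a cubic one-matrix block. At its critical point the graph of $\partial_tF_0$ has a cusp (see §5). A holomorphic vector field tangent to a cusp vanishes there and has eigenvalues in the ratio $2:3$. The divergence of (12) is $2$, so the eigenvalues are $4/5$ and $6/5$, for every small $W$.

## 4. Scaling exponents and the double scaling limit

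We now show that the singularities themselves are preserved. Say that a model has *property (S)* at $g_*$, up to genus $h_0\le\infty$, if there are

- holomorphic coordinates $s_i$ centred at $g_*$, and exponents $0<\Delta_i<1$;
- a function $F_{\rm reg}$ holomorphic around $g_*$, constants $c_N$, and a domain $\Omega$,

such that, at the points $g_N(\xi)\in\mathcal D$ with coordinates $s_i=N^{-\Delta_i}\xi_i$,
$$N^2(F_0-F_{\rm reg})\to f_0(\xi),\qquad F_1-c_N\to f_1(\xi),\qquad N^{2-2h}F_h\to f_h(\xi)\tag{13}$$
for $h\le h_0$, locally uniformly for $\xi\in\Omega$.

The susceptibility exponent of the $i$-th operator is $\gamma_0=2-2/\Delta_i$. A coordinate on which no $f_h$ depends is not a relevant operator, and its $\Delta_i$ is only a bookkeeping choice. Put $\Delta=\max\Delta_i$.

Suppose that the core has (S). A ball of radius proportional to $N^{-\Delta}$ about $g_N(\xi)$ stays in the scaling region. Cauchy's estimate therefore gives
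$$b\equiv\partial_t(F^0_0-F_{\rm reg})=O(N^{\Delta-2}),\qquad\partial_g^2(F_0^0-F_{\rm reg})=O(N^{2\Delta-2})\to0 .$$
So $\psi_{\rm reg}(g)=\pi\Phi_1(g,\partial_tF_{\rm reg})$ is biholomorphic around $g_*$. We define the new critical point, coordinates and regular part by
$$\tilde g_*=\psi_{\rm reg}(g_*),\qquad\tilde s=s\circ\psi_{\rm reg}^{-1},\qquad\tilde F_{\rm reg}\circ\psi_{\rm reg}=F_{\rm reg}+S_1(g,\partial_tF_{\rm reg}).$$

Then $\tilde s(\psi_1(g))=s(g)+O(b)$. In the variables $\xi$ this is a displacement of size $O(N^{2\Delta-2})$. So the map induced by $\psi_1$ on $\xi$ tends locally uniformly to the identity, and so does its inverse.

For genus zero, (9) gives
$$(F^1_0-\tilde F_{\rm reg})\circ\psi_1=F_0^0-F_{\rm reg}+\Sigma(g,\partial_tF_0^0),\qquad\Sigma=S_1+F_{\rm reg}-\tilde F_{\rm reg}\circ\pi\circ\Phi_1 .$$
The function $\Sigma$ vanishes on the graph $p=\partial_tF_{\rm reg}$. By (8), so does its differential at fixed $\lambda$. Hence $N^2\Sigma=O(N^2b^2)=O(N^{2\Delta-2})\to0$, and $f_0$ is unchanged.

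For genus one, the right side of (7) is affine in $\partial_t^2F_0^\epsilon$. It converges boundedly to a function of $\epsilon$ alone. Thus $F^\epsilon_1\circ\psi_\epsilon-F_1^0$ tends to a constant, which we absorb in $c_N$.

Let $h\ge2$. Assume, uniformly in $\epsilon$, that $F^\epsilon_i\circ\psi_\epsilon=O(N^{2i-2})$ for $1\le i<h$, with $c_N$ subtracted when $i=1$. The image of each of our balls under $\psi_\epsilon$ contains a ball of half the radius. Cauchy's estimate gives
$$\partial_t^kF_i^\epsilon=O(N^{2i-2+k\Delta})\quad(i\ge1),\qquad\partial_t^kF_0^\epsilon=O(N^{(k-2)\Delta})\quad(k\ge2).$$
A factor of order $e$ is therefore $O(N^{2e-\nu})$, where
$$\nu=k(2-\Delta)\quad(i\ge1),\qquad\nu=2+(k-2)(2-\Delta)\quad(i=0).$$
In all cases $\nu>1$. Every term of (7) is now $o(N^{2h-2})$, for one of the following reasons.

- A product of two or more factors has $\sum e\le h$ and $\sum\nu>2$.
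- A single factor with $k=1$ has $e\le h-1$.
- A single factor with $k\ge2$ has $\nu>2$, unless it is $\partial_t^2F^\epsilon_0$.
- The factor $\partial_t^2F^\epsilon_0$ and the term without factors are bounded.

Integrating over $\epsilon$ gives $N^{2-2h}(F_h^\epsilon\circ\psi_\epsilon-F_h^0)\to0$. This closes the induction.

**Result 3.** *If the core has (S) at $g_*$ up to genus $h_0$, then for small $W$ the full model has (S) at $\tilde g_*$ up to genus $h_0$. The exponents $\Delta_i$ and all scaling functions $f_h$ are the same. The threshold on $W$ does not depend on the genus.*

The mechanism is the inequality $\Delta<1$, that is, $\gamma_0<0$. It makes the nonlinear terms of (6) irrelevant.

## 5. Pure gravity and spin systems

Let $\mathsf F_h(\lambda)$ be the free energies of the one-matrix potential $x^2/2+\lambda x^3/3$, and let $\lambda_*^2=1/(12\sqrt3)$. We use the following consequences of its exact solution¹⁵. The $\mathsf F_h$ are even, and holomorphic in the plane cut along $\pm[\lambda_*,\infty)$. Near $\lambda_*$ they have convergent expansions in $u=(1-\lambda/\lambda_*)^{1/2}$,
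$$\mathsf F_0={\rm hol}(u^2)+a_0u^5(1+O(u^2)),\qquad\mathsf F_1=\tfrac1{24}\log u+{\rm hol}(u),\qquad\mathsf F_h=a_hu^{5-5h}(1+O(u)),$$
where hol denotes a holomorphic function and all $a_h\ne0$.

Take a core of $m$ blocks $t_cx+x^2/2+\lambda x^3/3$, together with any number of Gaussian blocks. Let $W(\lambda)$ be holomorphic and small for $|\lambda|<1$. If $m>1$, assume that $W$ is invariant under a group permuting the cubic blocks transitively. We may average (6) and (7) over this group, so that $\Phi_\epsilon$ preserves the diagonal $t_c=t$, $p_c=p$.

A shift and a rescaling give
$$F_h^0=\sum_c\mathsf F_h(\hat\lambda_c),\qquad\hat\lambda_c=\lambda(1-4\lambda t_c)^{-3/4},$$
up to a holomorphic term for $h=0$. Let $\mathcal D$ consist of the points with small $t_c$, with $\lambda_0<|\lambda|<2\lambda_*$ for a small fixed $\lambda_0$, and with all $\hat\lambda_c$ off the cuts. It is admissible because $\mathsf F_0''$ is bounded. At its critical points with all $\hat\lambda_c=\lambda_*$, property (S) holds in all genera. We may use the coordinates $s_c=1-\hat\lambda_c/\lambda_*$ and a shifted $\lambda$, with all exponents $4/5$.

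We want the full model without linear terms. On the diagonal,
$$\psi_1(t,\lambda)=(t+\varphi(t,p,\lambda),\lambda),$$
with $\varphi$ holomorphic and small. So we must solve $t+\varphi=0$.

Consider the part of the annulus $\lambda_0<|\lambda|\le(1+\delta)\lambda_*$ outside discs of radius $2\delta\lambda_*$ about $\pm\lambda_*$, for a small fixed $\delta$. There the implicit function theorem gives a unique small holomorphic solution $t(\lambda)$.

Near $\lambda_*$ use the variables $(u,\lambda)$, with $u^2=s_c$. Both $t$ and $p$ are holomorphic in them and have no term linear in $u$. The solution is therefore $\lambda=\Gamma(u)$, where $\Gamma$ is close to $\lambda_*(1-u^2)$ on a fixed disc and $\Gamma'(0)=0$. With $\lambda_+=\Gamma(0)$, this gives
$$u^2=\chi\,(1-\lambda/\lambda_+)(1+O(u)),$$
where $\chi$ is close to $1$. The same holds near $-\lambda_*$, with a point $\lambda_-$. On overlaps the solutions agree by uniqueness.

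Thus every $F^1_h(0,\lambda)$ is holomorphic in $|\lambda|<(1+\delta)\lambda_*$ outside the two wedges $|\arg(\lambda/\lambda_\pm-1)|\le\pi/4$. By Result 3, its leading singular part at $\lambda_+$ is
$$m\,a_h\,[\chi(1-\lambda/\lambda_+)]^{5(1-h)/2}\qquad(h\ne1).$$
For $h=1$ it is $\frac m{48}\log(1-\lambda/\lambda_+)+{\rm const}+o(1)$. These are the hypotheses of the transfer theorem¹⁶, by which the leading singular terms determine the asymptotics of the Taylor coefficients.

Now put $q$-state spins on the vertices of cubic ribbon graphs, with symmetric edge weights $C_{\sigma\sigma'}\ge0$. Let $Z_{h,n}$ be the sum over spins and over connected graphs of genus $h$ with $2n$ vertices, with the usual symmetry factors. Let $Z^{\rm pure}_{h,n}$ be the same sum without spins.

At high temperature, $C$ is close to the all-ones matrix. Write $C_{\sigma\sigma'}=1+\sum_j\Lambda_{\sigma j}\Lambda_{\sigma'j}$ with $\Lambda$ small and complex. Take one cubic matrix $A$, Gaussian matrices $Y_j$, and
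$$W=\frac\lambda3\Big[\frac1q\sum_\sigma\Big(A+\sum_j\Lambda_{\sigma j}Y_j\Big)^3-A^3\Big].$$
Then $-F_h=\sum_nq^{-2n}Z_{h,n}\lambda^{2n}$.

At low temperature, $C$ is close to the identity. Take $q$ cubic matrices and
$$W=\frac12\sum_{\sigma,\sigma'}(C^{-1}-1)_{\sigma\sigma'}A_\sigma A_{\sigma'} .$$
Then $-F_h=\sum_nZ_{h,n}\lambda^{2n}$.

In both cases $F_h$ is even in $\lambda$ and its coefficients have one sign, so $\lambda_+=-\lambda_->0$. Setting $K=\chi^{5/2}$, we obtain the following.

**Result 4.** *Let $C$ be sufficiently close to the all-ones matrix, and put $m=1$. Alternatively, let $C$ be sufficiently close to the identity and invariant under a transitive permutation group, and put $m=q$. Then there are $K,\varrho>0$ such that, for every genus $h$,*
$$Z_{h,n}\sim m\,K^{1-h}\varrho^{\,n}Z_{h,n}^{\rm pure}\ \propto\ (12\sqrt3\,\varrho)^n\,n^{(5h-7)/2}\qquad(n\to\infty).$$

This covers any number of Ising copies, and all Potts and clock models, at both ends of the temperature axis. Only the two constants $K$ and $\varrho$ depend on the weights, so the amplitudes of all genera are again governed by Painlevé I.

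## 6. The Ising point and other fixed points

Finally we verify (S) for the critical Ising model¹⁷. Shifts and rescalings bring a cubic two-matrix block to the form
$$T^{-1}\big(A^3/3+B^3/3+j_1A+j_2B-AB\big).$$
The three parameters removed in this way change $F_0$ only by holomorphic terms. The curve is
$$x=\sqrt r\,z+\alpha+2\beta\sqrt r\,z^{-1}+rz^{-2},\qquad y=\sqrt r\,z^{-1}+\beta+2\alpha\sqrt r\,z+rz^2 .$$
Matching $y=V'(x)-T/x+\dots$ and its counterpart at $z=0$ gives
$$j_1=\beta(1-4r)-\alpha^2,\qquad j_2=\alpha(1-4r)-\beta^2,\qquad T=2r^2+(4\alpha\beta-1)r .$$

Define $a_*$ and $\theta$ by $j_1+j_2=-6a_*^2$ and $a_*=\frac32+\theta$. Put $\alpha=a+v$, $\beta=a-v$ and $a=a_*+u$. Then
$$k\equiv4r-1=\frac{3a_*^2-v^2}a-a,\qquad T=\frac{k^2-1}8+(1+k)(a^2-v^2).$$
The Ising point is $u=v=\theta=0$, where $T=10$ and $r=1$. As coordinates on the couplings we use $\theta$ together with
$$\mu=T-\big(2a_*^3+\tfrac32a_*^2-\tfrac18\big),\qquad\zeta=\tfrac12(j_2-j_1)=v(2a-k).$$
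Give $u,\theta,v$ the weights $2,2,3$. Up to terms of higher weight,
$$\mu=-4u^3-3\theta u^2-6v^2,\qquad\zeta=6uv,\qquad-\log r=u-\theta/2 .\tag{14}$$

By (10), $\mathcal F=T^2F_0$ is holomorphic in $(u,v,\theta)$. The Toda relation¹⁴ states that $\partial_T^2\mathcal F=-\log r$, up to a holomorphic function of $T$. So $\partial_\mu^3\mathcal F$ has the nonzero leading part $\partial_\mu u$, of weight $14-18$.

Subtract from $\mathcal F$ a polynomial in $(\mu,\zeta,\theta)$ whose monomials have weight below $14$. This does not affect $\partial^3_\mu\mathcal F$. Let $f$ be the leading weighted part of the remainder. Its weight is at most $14$.

If the weight of $f$ is below $14$, then $\partial_\mu^3f=0$ with respect to the leading map (14). For fixed $\theta$ and $\zeta\ne0$ the curve $6uv=\zeta$ is connected, so $f$ is a polynomial in $\mu$ on it. Thus $f$ takes the same value on all sheets of the map $(u,v,\theta)\mapsto(\mu,\zeta,\theta)$. This map is finite, since it is weighted homogeneous and only the origin maps to the origin. Hence $f$ is a polynomial in $(\mu,\zeta,\theta)$, and we subtract it too.

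After finitely many steps the remainder has weight $14$. Assigning weight $14$ to $N^{-2}$, we get (S) in genus zero, on any simply connected $\Omega$ off the branch locus of (14). Result 3 now gives the following.

**Result 5.** *The Ising critical point survives every small $W$, with the same planar scaling function. Its cosmological, magnetic and thermal exponents are*
$$\Delta=\tfrac67,\ \tfrac57,\ \tfrac27,\qquad{\it that\ is,}\qquad\gamma_0=-\tfrac13,\ -\tfrac45,\ -5 .$$

For the Ising point in higher genus, and for the general $(\mathsf p,\mathsf q)$ minimal model, (S) is the double scaling behaviour of the solvable two-matrix model¹⁸. Its exponents have the form $\Delta=1-k/(\mathsf p+\mathsf q)$ with integers $k\ge1$. We have not reproved that input, and the application of Result 3 to those cases is conditional on it. Results 1, 2, 4 and 5 do not use it.

The smallness of $W$ is essential to our argument. Critical points with central charge $c>1$, such as that of many Ising copies at their common transition, are not small perturbations of a core and are not reached here.

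## References

1. P. Di Francesco, P. Ginsparg and J. Zinn-Justin, *Phys. Rep.* **254** (1995) 1.
2. E. Brézin and J. Zinn-Justin, *Phys. Lett.* **B288** (1992) 54.
3. S. Higuchi, C. Itoi, S. Nishigaki and N. Sakai, hep-th/9409157; hep-th/9409009.
4. G. Bonnet and F. David, hep-th/9811216.
5. A. Eichhorn and T. Koslowski, *Phys. Rev.* **D88** (2013) 084016; V. Lahoche and D. Ousmane Samary, arXiv:2609.21031.
6. V. Kazakov and Z. Zheng, arXiv:2108.04830; M. Khalkhali, N. Pagliaroli, A. Parfeni and B. Smith, arXiv:2409.07565; C. I. Pérez Sánchez, arXiv:2603.25715.
7. A. Kulanthaivelu, arXiv:2609.25095.
8. A. Guionnet and E. Maurel-Segala, *ALEA* **1** (2006) 241.
9. B. Collins, A. Guionnet and E. Maurel-Segala, math/0608193; A. Guionnet and J. Novak, arXiv:1401.2703; A. Figalli and A. Guionnet, *Acta Math.* **217** (2016) 81.
10. M. Drmota, M. Noy and G.-R. Yu, arXiv:2003.07103; M. Drmota and E.-M. Hainzl, arXiv:2603.19484.
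11. S. R. Das, A. Dhar, A. M. Sengupta and S. R. Wadia, *Mod. Phys. Lett.* **A5** (1990) 1041.
12. E. A. Bender and E. R. Canfield, *J. Combin. Theory* **A43** (1986) 244.
13. B. Eynard, *JHEP* **01** (2003) 051.
14. M. Bertola, hep-th/0306184.
15. J. Ambjørn, L. Chekhov, C. F. Kristjansen and Yu. Makeenko, hep-th/9302014; P. Bleher and A. Deaño, arXiv:1011.6338.
16. P. Flajolet and A. Odlyzko, *SIAM J. Discrete Math.* **3** (1990) 216.
17. D. V. Boulatov and V. A. Kazakov, *Phys. Lett.* **B186** (1987) 379; see also M. Duits, N. Hayford and S.-Y. Lee, arXiv:2606.27125.
18. J.-M. Daul, V. A. Kazakov and I. K. Kostov, *Nucl. Phys.* **B409** (1993) 311; B. Eynard and N. Orantin, *Commun. Number Theory Phys.* **1** (2007) 347.
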